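\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kB}{k_{\text{B}}}
\newcommand{\WF}{{\cal L}}
\newcommand{\kph}{\kappa_{\text{ph}}}

\begin{document}

\title{Exact thermoelectric bounds near Anderson localization transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermoelectric coefficients of noninteracting electrons near one or two mobility edges are bounded at arbitrary temperature and chemical potential. For a single edge, with a zero-temperature conductivity $\sigma_0\propto(E-E_c)^x$, we prove that at fixed Seebeck coefficient $S$ the Wiedemann-Franz ratio increases strictly with $x$, while the slope $-dS/d\ln\sigma$ decreases strictly. Data at one temperature therefore fix the critical exponent uniquely, without knowledge of $E_c$. Two measurements of $\sigma$ and $S$ suffice. For conductivities that are not power laws, the exponent so obtained lies between the smallest and the largest local exponent of $\sigma_0$. Every monotonic $\sigma_0$ obeys $ZT<(eS/\kB)^2$. Next, we show that the enhancement of $ZT$ predicted for small samples is reversed, asymptotically, when tunneling below the edge is retained. Under an explicit condition on the scaling function $\beta(g)$, every finite sample has a smaller power factor and figure of merit than the infinite system with the same $S$. Finally, for two edges we prove that the electronic figure of merit at fixed $S$ grows monotonically as the edges approach each other, and we find their optimal separation when the phonon heat conductivity is small but nonzero.
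\end{abstract}

\maketitle

\section{Introduction}

A conductor converts heat into electric work when it transmits electrons above and below the chemical potential $\mu$ unequally.\cite{review} For noninteracting, elastically scattered electrons, the linear response is determined by the zero-temperature conductivity $\sigma_0$.\cite{chester} Let
\begin{align}
\epsilon=\frac{E-\mu}{\kB T},\qquad f(\epsilon)=\frac1{1+e^\epsilon},\qquad F=-f'=\frac1{4\cosh^2(\epsilon/2)},
\end{align}
and define the conductivity and the transport average by
\begin{align}
\sigma=\int d\epsilon\,\sigma_0F,\qquad \langle\psi\rangle=\frac1\sigma\int d\epsilon\,\psi\,\sigma_0F .
\end{align}
In units with $\kB/|e|=1$, the Seebeck coefficient, the Wiedemann-Franz ratio, and the figure of merit are\cite{mahan}
\begin{align}
S=\langle\epsilon\rangle,\qquad \WF=\frac{\kappa}{\sigma T}=\langle\epsilon^2\rangle-\langle\epsilon\rangle^2,\qquad ZT=\frac{S^2}{\WF+\kph/(\sigma T)} .
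\label{defs}
\end{align}
Here $\kappa$ and $\kph$ are the electronic and phononic heat conductivities. Throughout, $\sigma_0$ is nonnegative and grows at most polynomially. We take $S>0$; the case $S<0$ follows from $\epsilon\to-\epsilon$.

A strong asymmetry occurs near a mobility edge $E_c$, where
\begin{align}
\sigma_0\propto u_+^x,\qquad u=\frac{E-E_c}{\kB T}=\epsilon+z,\qquad z=\frac{\mu-E_c}{\kB T},
\label{power}
\end{align}
with $u_+=\max(u,0)$. The value $x=0$ denotes a step. In three dimensions $x$ equals the localization-length exponent, $\nu\approx1.57$.\cite{slevin}

Equation (\ref{power}) has been studied by many authors.\cite{sivan,enderby,villa,imry,benenti,khom} Our starting point is the work of Yamamoto, Aharony, Entin-Wohlman, and Hatano (YAEH).\cite{yaeh} They derived approximants for $z\gg1$, $|z|\ll1$, and $z\ll-1$, and proposed using them to measure $x$. They also treated corrections to scaling to first order, and evaluated models of a finite sample and of a band with two edges. Each of their methods for finding $x$ is confined to one range of $z$, and none bounds the error caused by a finite departure from Eq.~(\ref{power}).

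The same questions arise for thermoelectric materials in general. Kang and Snyder obtain a transport exponent by fitting Eq.~(\ref{power}) to plots of $S$ versus $\sigma$.\cite{kang,kang2} Kim {\it et al.}\ estimate $\WF$ from $S$ by assuming $x=1$.\cite{kim} Recently, Sato and Mori bounded $\WF$ by linear programming over discretized spectra of unrestricted shape.\cite{sato} In their examples, one value of $S$ hardly constrains $\WF$, and a sizable interval remains even with five temperatures and known chemical potentials. It is also known that a boxcar is the most efficient $\sigma_0$ of given height,\cite{whitney,maassen} but that optimum is not available at a single edge. We are not aware of an earlier proof that the fitted exponent is unique, or of bounds that relate it to the shape of a general $\sigma_0$.

We obtain three sets of results, all based on comparing systems {\it at equal $S$} rather than at equal $z$. First, Sec.~\ref{IS} gives two exact determinations of $x$, valid for every $z$, and sharp bounds for conductivities that are not power laws. Second, Sec.~\ref{FS} applies these bounds to finite samples, and reaches a conclusion opposite to that of YAEH. Third, Sec.~\ref{TM} treats two edges and includes the phonon heat conductivity. The longer proofs are in the Appendix. They use the cut criterion of Karlin and Novikoff,\cite{karlin} and the idea of comparing distributions through convex transformations, due to van Zwet.\cite{zwet} The cut criterion suffices for $\WF$. The slope $dS/d\ln\sigma$ is not the average of a convex function, and needs the additional deformation argument of Appendix~\ref{slope}.

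\section{The infinite system}
\label{IS}

\subsection{General considerations}

Suppose that $\mu$ is shifted relative to a fixed function $\sigma_0(E)$, at fixed $T$. If $\sigma_0$ is nondecreasing and not constant, then $\sigma$ increases strictly with $\mu$, and we can define
\begin{align}
D=-\frac{dS}{d\ln\sigma}.
\end{align}
Up to its sign, $D$ is the slope of the Jonker plot.\cite{jonker} Measuring it requires neither a heat current nor a calibration of $\mu$.

For the power law (\ref{power}), $S$ decreases strictly from $\infty$ to $0$ as $z$ increases (Appendix~\ref{family}). We can therefore eliminate $z$ and write
\begin{align}
\WF=\Lambda_x(S),\qquad D=D_x(S)>0 .
\end{align}
These functions are universal, and continuous in $x\ge0$ and $S>0$. Our first result is that they are {\bf strictly ordered}: for every $S>0$ and $0\le x<x'$,
\begin{align}
\Lambda_x(S)<\Lambda_{x'}(S),\qquad D_x(S)>D_{x'}(S).
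\label{order}
\end{align}
The two inequalities are proved in Appendices~\ref{cross} and \ref{slope}.

The ends of the family are explicit. For $x=0$, with $z$ as a parameter,
\begin{align}
D_0=(1+e^{-z})\ln(1+e^z),\qquad S=D_0-z,\qquad \Lambda_0=-2(1+e^{-z})\,\text{Li}_2(-e^z)-D_0^2 ,
\label{step}
\end{align}
where $\text{Li}_2$ is the dilogarithm. For $x\to\infty$, with a parameter $0<\gamma<1$,
\begin{align}
D_\infty=0,\qquad S=\frac1\gamma-\pi\cot\pi\gamma,\qquad \Lambda_\infty=\frac{\pi^2}{\sin^2\pi\gamma}-\frac1{\gamma^2}.
\label{expo}
\end{align}
Equation (\ref{order}) yields two ways to find the exponent.

\medskip
\noindent\underline{1. From $S$ and $\WF$}: The map $(x,z)\mapsto(S,\WF)$ is a bijection from $[0,\infty)\times\mathbb R$ onto the region
\begin{align}
S>0,\qquad \Lambda_0(S)\le\WF<\Lambda_\infty(S).
\end{align}
One pair $(S,\WF)$ thus fixes both the exponent and the distance from the edge. We denote this exponent by $X_{\WF}$.

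\medskip
\noindent\underline{2. From $S$ and $\sigma$}: Let $(\sigma_1,S_1)$ and $(\sigma_2,S_2)$, with $S_1>S_2$, be measured at two chemical potentials and the same temperature. For a power law,
\begin{align}
\ln\frac{\sigma_2}{\sigma_1}=R_x\equiv\int_{S_2}^{S_1}\frac{dS}{D_x(S)} .
\label{two}
\end{align}
By Eqs.~(\ref{order}) and (\ref{expo}), $R_x$ increases continuously and strictly from $R_0$ to $\infty$. Equation (\ref{two}) therefore has exactly one solution, $x=X_\sigma$, whenever $\ln(\sigma_2/\sigma_1)\ge R_0$. In particular, two Kang-Snyder curves with different exponents intersect at most once, whatever their amplitudes.

\medskip
The two methods are complementary. The known limiting forms\cite{yaeh} give $D_x\approx S/x$ and $\Lambda_x\to\pi^2/3$ at small $S$, and $D_x\to1$ and $\Lambda_x\to1+x$ at large $S$. Hence the second method is sensitive on the metallic side, and the first on the insulating side.

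Other natural methods do not give a unique answer. YAEH suggested using the coefficients of the low-temperature series $3S/\pi^2=c_1T+c_3T^3+\cdots$. According to their series, the combination that is independent of the unknown $\mu-E_c$ is
\begin{align}
\frac{c_3}{c_1^3}=\frac{\pi^2}{15}\,\frac{(x-1)(x-7)}{x^2}.
\end{align}
This is stationary at $x=7/4$, and takes the same value at $x=2$ and at $x=14/9\approx1.56$, which is close to the Anderson exponent.

\subsection{Bounds}

A real conductivity follows Eq.~(\ref{power}) only near $E_c$. For $x>0$, we call $\sigma_0$ {\it $x$-convex} if $v=\sigma_0^{1/x}$ is convex on the whole energy axis. We call it {\it $x$-concave} if it is positive on an interval, vanishes elsewhere, and $v$ is concave on that interval. The power law has both properties.

Our main result is that, at every temperature and chemical potential,
\begin{align}
\sigma_0\ \text{is $x$-convex}&\quad\Longrightarrow\quad \WF\ge\Lambda_x(S),\quad D\le D_x(S),
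\label{convex}\\
\sigma_0\ \text{is $x$-concave}&\quad\Longrightarrow\quad \WF\le\Lambda_x(S),\quad D\ge D_x(S).
\label{concave}
\end{align}
The bounds on $D$ assume that $\sigma_0$ is nondecreasing (Appendix~\ref{slope}). Those on $\WF$ do not, and they are strict unless $\sigma_0$ has the form (\ref{power}) (Appendix~\ref{cross}). All four are attained by the power law, so none can be improved. We list four consequences.

\medskip
\noindent\underline{1. The measured exponent}: Let $\sigma_0$ be continuous, and smooth with $\sigma_0'>0$ wherever it is positive. Define its local exponent by
\begin{align}
\frac1{x_{\rm loc}(E)}=\frac{d}{dE}\left(\frac{\sigma_0}{d\sigma_0/dE}\right).
\end{align}
This definition does not involve $E_c$. Since $v''=(v/x)(\sigma_0'/\sigma_0)^2(1/x-1/x_{\rm loc})$, a conductivity with $0<x_1\le x_{\rm loc}\le x_2$ is $x_1$-convex and $x_2$-concave. Thus $\Lambda_{x_1}\le\WF\le\Lambda_{x_2}$ and $D_{x_2}\le D\le D_{x_1}$. Integrating $d\ln\sigma=-dS/D$ gives $R_{x_1}\le\ln(\sigma_2/\sigma_1)\le R_{x_2}$. Both fitted exponents therefore exist, and
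\begin{align}
x_1\le X_{\WF}\le x_2,\qquad x_1\le X_\sigma\le x_2 .
\label{bracket}
\end{align}

\medskip
\noindent\underline{2. Corrections to scaling}: Take $\sigma_0\propto\delta^x(1+a\delta^y)$ for $\delta=(E-E_c)/|E_c|>0$, with $a>0$ and $0<y\le1$. This includes the analytic correction $y=1$ emphasized by YAEH. With $\theta=a\delta^y/(1+a\delta^y)$ and $p=x+y\theta$, one finds
\begin{align}
\frac1{x_{\rm loc}}=\frac{p-y^2\theta(1-\theta)}{p^2}\le\frac1x,\qquad
\frac1{x_{\rm loc}}-\frac1{x+y}=\frac{y(1-\theta)[p-(x+y)y\theta]}{(x+y)p^2}\ge0 ,
\end{align}
where the last step uses $p\ge(x+y)\theta$. Hence $X_{\WF}$ and $X_\sigma$ lie between $x$ and $x+y$, however large $a$ and $T$ are.

\medskip
\noindent\underline{3. Several edges in parallel}: For $x\ge1$, any positive superposition of the functions $(E-E_c)_+^x$ with different $E_c$ is $x$-convex, by Minkowski's inequality. Such broadening can only raise the fitted exponents. For $x=1$, the curve $\Lambda_1(S)$ approximated in Ref.~\onlinecite{kim} is a lower bound on $\WF$ for every convex $\sigma_0$, including the two-band example of Ref.~\onlinecite{sato}. It is an upper bound for every concave one.

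\medskip
\noindent\underline{4. An arbitrary single edge}: The same method applies with no assumption on curvature. Every nondecreasing $\sigma_0$ obeys (Appendices~\ref{family} and \ref{cross})
\begin{align}
\WF\ge\Lambda_0(S)>1,\qquad ZT\le\frac{S^2}{\Lambda_0(S)}<S^2 .
\label{floor}
\end{align}
The bounds containing $\Lambda_0$ are attained by a step, with $\kph=0$. A measured ratio $\WF\le(\kB/e)^2$ thus excludes every monotonic $\sigma_0$.

\section{Finite-size effects}
\label{FS}

For a three-dimensional sample of size $L$, one-parameter scaling\cite{aalr} gives $x=\nu$ and
\begin{align}
\sigma_0\propto\frac{G(q)}{L},\qquad q=\frac{u}{\epsilon_L},\qquad \epsilon_L=\frac{|E_c|}{\kB T}\left(\frac{\xi_0}{L}\right)^{1/\nu}.
\end{align}
Here $\xi_0$ is the amplitude of the localization length $\xi$, so that $|q|^\nu=L/\xi$. This scaling with energy was tested numerically in Ref.~\onlinecite{croy}. The dimensionless conductance $g=G(q)$ is positive, smooth, and increasing. It grows as $q^\nu$ for $q\to\infty$, and has a tunneling tail $G\propto|q|^ke^{-|q|^\nu}$ for $q\to-\infty$. We assume $\nu>1$; the value of $k$ is immaterial.

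YAEH wrote down this tail, with $k=\nu$, but neglected it in their calculation. They used $G=q^\nu$ for $q>1$, $G=1$ for $|q|<1$, and $G=0$ for $q<-1$. For $z\ll-1$ they found that $ZT$ eventually rises as the sample shrinks.

The tail cannot be neglected in that regime. For $z\to-\infty$ the weight of $u$ becomes proportional to $G(u/\epsilon_L)e^{-u}$, and $ZT\simeq z^2/\WF$ when $\kph=0$. With the truncated $G$ and large $\epsilon_L$, the weight is an exponential that starts at the artificial step $u=-\epsilon_L$. This gives $\WF\to1$, below the bulk value $1+\nu$. With the tail, substitute $u=-u_*t$, where $u_*=(\epsilon_L^\nu/\nu)^{1/(\nu-1)}$. The weight becomes $t^k\exp[u_*(t-t^\nu/\nu)]$. Its exponent has a single maximum, at $t=1$, with second derivative $-(\nu-1)u_*$. Energies outside the tail contribute only $e^{{\cal O}(\epsilon_L)}$, and $\epsilon_L\ll u_*$. Laplace's method then gives
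\begin{align}
\lim_{z\to-\infty}\WF\simeq\frac{u_*}{\nu-1}\propto L^{-1/(\nu-1)}\qquad(\epsilon_L\to\infty).
\label{tail}
\end{align}
In this limit the ratio of $ZT$ to its bulk value tends to zero, whereas the truncation makes it tend to $1+\nu$.

Equation (\ref{convex}) extends the comparison to all sizes and chemical potentials. Let $\beta(g)=d\ln g/d\ln L<1$ be the scaling function. It changes sign at the critical conductance $g_c$, where $d\beta/d\ln g=1/\nu$. From $qG'/G=\nu\beta$, the function $v=G^{1/\nu}$ satisfies $v'=v\beta/q$, and hence
\begin{align}
v''=\frac{v}{q^2}\,\beta(1-\beta)(\nu b-1),\qquad b(g)\equiv-\frac{d\ln(1-\beta)}{d\ln g}.
\end{align}
The finite-size conductivity is therefore $\nu$-convex if and only if
\begin{align}
b(g)\le1/\nu\ \ \text{for } g<g_c,\qquad b(g)\ge1/\nu\ \ \text{for } g>g_c .
\label{cond}
\end{align}

This condition holds in both known limits. Strong localization, $\beta\simeq\ln g$, gives $b\to0$, and weak localization, $1-\beta\propto1/g$, gives $b\to1$. Since $b(g_c)=1/\nu$ exactly, it holds everywhere if $b$ is monotonic. We can prove monotonicity for Shapiro's interpolation,\cite{shapiro} $\beta=2-(1+g)\ln(1+1/g)$, for which
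\begin{align}
1-\beta=\int_0^1dt\,\frac{1-t}{g+t}=\int_{-\infty}^0ds\,\frac{1-e^s}{1+e^{\ln g-s}} .
\end{align}
The last integrand is jointly log-concave in $s$ and $\ln g$. By Pr\'ekopa's theorem,\cite{prekopa} integrating a log-concave function over one variable leaves a log-concave function. Thus $b$ is nondecreasing. For the exact $\beta$ function of the Anderson model, Eq.~(\ref{cond}) remains an assumption.

Assume Eq.~(\ref{cond}), and let $[c(\epsilon+z')]_+^\nu$ be the power law with the same $\sigma$ and $S$ as the finite sample. Appendix~\ref{cross} shows that the line $c(\epsilon+z')$ exceeds the convex function $\sigma_0^{1/\nu}$ on a nonempty {\it bounded} interval. Its slope $c$ is therefore smaller than the asymptotic slope $c_\infty$ of $\sigma_0^{1/\nu}$. The infinite system has the amplitude $c_\infty^\nu$, so at the same $S$ its conductivity is $(c_\infty/c)^\nu\sigma$. Together with Eqs.~(\ref{convex}) and (\ref{defs}), this gives, at equal $S$ and $T$,
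\begin{align}
\sigma(L)<\sigma(\infty),\qquad \WF(L)>\WF(\infty),\qquad ZT(L)<ZT(\infty).
\label{size}
\end{align}
The last inequality holds for any common value of $\kph\ge0$. Every operating point of a finite sample is thus surpassed by one of the infinite system, both in efficiency and in the power factor $\sigma S^2$. Under Eq.~(\ref{cond}), a smaller sample can gain only through a smaller $\kph$.

\section{A band with two mobility edges}
\label{TM}

Now let the states be extended only for $|E|<E_c$. In this window we write
\begin{align}
\sigma_0=A(E_c/E_0)^{n-1}\phi(E/E_c),\qquad w=E_c/(\kB T),
\label{band}
\end{align}
with constants $A$ and $E_0$. The model of YAEH has $\phi(t)=(1-|t|)^x$ and $n=1$. A second model describes edges that merge at a critical disorder $W_c$. If the phase boundary is parabolic there, the scaling field is $W_c-W-{\rm const}\times E^2\propto E_c^2-E^2$. This gives $\phi(t)=(1-t^2)^x$ and $n=2x+1$, so the conductivity collapses together with the window.

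Both profiles are $x$-concave, and Eq.~(\ref{concave}) gives $\WF<\Lambda_x(S)$. Appendix~\ref{windows} proves that, for either profile and at equal $S$,
\begin{align}
\WF(w_1)<\WF(w_2)<\Lambda_x(S)\qquad\text{for } w_1<w_2 .
\label{narrow}
\end{align}
For $\kph=0$, the figure of merit at fixed $S$ thus always exceeds its single-edge value, and grows strictly as the window closes. This is an exact form of the trend found by YAEH, and anticipated by Mahan and Sofo.\cite{mahan}

For $\kph>0$, closing the window sends $\sigma$ and $ZT$ to zero. As for ordered bands,\cite{zhou,jeong} the best width is then nonzero. Define a quality factor and a second moment by
\begin{align}
B=\frac{AT}{\kph}\left(\frac{\kB T}{E_0}\right)^{n-1}\int_{-1}^1\phi\,dt,\qquad m=\frac{\int_{-1}^1t^2\phi\,dt}{\int_{-1}^1\phi\,dt}.
\end{align}
The two models have $m=2/[(x+2)(x+3)]$ and $m=1/(2x+3)$, respectively. We maximize $ZT$ over $\mu$ and over $0<w\le w_{\max}$, for any fixed $w_{\max}$. Appendix~\ref{windows} shows that as $B\to\infty$ the optimum has $|S|\to S_*$, where
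\begin{align}
S_*\tanh(S_*/2)=n+2,
\label{Sstar}
\end{align}
and that
\begin{align}
w\simeq\left[\frac{n}{2mBF(S_*)}\right]^{\frac1{n+2}},\qquad \frac{\kappa}{\kph}\to\frac n2,\qquad
ZT_{\max}\simeq\frac{nS_*^2}{(n+2)m}\left[\frac{2mBF(S_*)}{n}\right]^{\frac2{n+2}}.
\label{opt}
\end{align}

For $n=1$ these formulas reproduce the values $S_*\approx3.24$ and $\kappa/\kph\to1/2$ found for a boxcar,\cite{maassen} and the exponent $2/3$ found for a conductance peak of bounded height.\cite{resonant} Merging mobility edges behave differently. They give
\begin{align}
ZT_{\max}\propto B^{2/(2x+3)},\qquad S_*\tanh(S_*/2)=2x+3 .
\end{align}
For $x=3/2$, this means $ZT_{\max}\propto B^{1/3}$, $S_*\approx6.03$, and $\kappa\simeq2\kph$.

\section{Conclusions and discussion}

For a single mobility edge, the critical exponent is fixed uniquely by one pair $(S,\WF)$, or by two pairs $(\sigma,S)$, at any value of $z$. When $\sigma_0$ is not a power law, the same procedures return a value between its extreme local exponents, Eq.~(\ref{bracket}). These statements use only Eq.~(\ref{defs}), so they apply equally to band edges and to other transport functions.

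The comparison with power laws also distinguishes the two ways of modifying an edge. Convex rounding raises $\WF$ at fixed $S$, while a second edge lowers it. The gain previously predicted for small samples comes from the step introduced by truncating the conductance. The gain from a second edge survives, and is limited by the phonons according to Eq.~(\ref{opt}).

We have left out interactions, inelastic hopping, and sample-to-sample fluctuations. The results for $D$ require the tuning parameter to shift $\mu$ relative to $\sigma_0(E)$ without changing the shape or amplitude of that function. Equation (\ref{opt}) is asymptotic, and large $B$ may be hard to reach in a strongly disordered solid. Finally, Eq.~(\ref{size}) depends on the condition (\ref{cond}), although Eqs.~(\ref{floor}) and (\ref{tail}) do not. That condition could be tested against numerical conductance data.

\appendix

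\section{Derivations}

\subsection{The power-law family}
\label{family}

Let $\tau=\tanh(\epsilon/2)$, so that $F'=-\tau F$. Raising $\mu$ by $\kB T\,dz$ multiplies the weight of each energy by $1+\tau\,dz$ and lowers $\epsilon$ by $dz$. Therefore
\begin{align}
\frac{d\ln\sigma}{dz}=\langle\tau\rangle,\qquad \frac{dS}{dz}=\langle\epsilon\tau\rangle-S\langle\tau\rangle-1 .
\end{align}
Let $\sigma_0$ be nondecreasing and not constant. Then $S>0$, because $F$ is even. Integration by parts gives $\sigma\langle\tau\rangle=\int F\,d\sigma_0>0$, and
\begin{align}
D=S-h,\qquad h\equiv\frac{\langle\epsilon\tau\rangle-1}{\langle\tau\rangle}=\frac{\int\epsilon F\,d\sigma_0}{\int F\,d\sigma_0}.
\label{h}
\end{align}

For a power law with $x>0$, $d\sigma_0=x\sigma_0\,d\epsilon/u$, and so $D=\langle u\rangle-1/\langle u^{-1}\rangle>0$. For the step, $D=\langle u\rangle>0$. Thus $S$ decreases strictly with $z$. It diverges as $z\to-\infty$, since $S>-z$. It vanishes as $z\to\infty$, by dominated convergence applied to $(1+\epsilon/z)_+^x$. All the averages are continuous in $(x,z)$, and smooth for $x>0$. The same then holds for $\Lambda_x(S)$ and $D_x(S)$ as functions of $(x,S)$.

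For $x=0$, direct integration gives Eq.~(\ref{step}). The variable $Y=\ln[f(-z)/f(\epsilon)]$ is then exponentially distributed, with variance one, and $0<dY/d\epsilon=1-f<1$. A variance is half the mean squared difference of two independent copies. Hence the variance of $\epsilon$ exceeds that of $Y$, that is, $\Lambda_0>1$.

For $x\to\infty$, put $z=x/\gamma$ with $0<\gamma<1$. Then $\sigma_0\propto(1+\gamma\epsilon/x)_+^x$, which is bounded by $e^{\gamma\epsilon}$ and converges to it. The limiting $S$ and $\WF$ are the first two derivatives of
\begin{align}
\ln\int d\epsilon\,e^{\gamma\epsilon}F=\ln\frac{\pi\gamma}{\sin\pi\gamma}.
\end{align}
Also $h=S$ for an exponential, so $D=0$. The limiting $S$ increases strictly from $0$ to $\infty$ with $\gamma$. By monotonicity in $z$, fixing $S$ therefore forces $x/z$ to converge to the corresponding $\gamma$. This proves Eq.~(\ref{expo}).

\subsection{The Wiedemann-Franz ratio}
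\label{cross}

We need the following form of the cut criterion.\cite{karlin} Let $\Delta(\epsilon)$, not zero almost everywhere, satisfy
\begin{align}
\int\Delta\,d\epsilon=\int\epsilon\Delta\,d\epsilon=0,\qquad \Delta\le0\ \text{on an interval } I,\qquad \Delta\ge0\ \text{outside } I.
\label{pattern}
\end{align}
Then $\Delta$ has positive weight on {\it both} sides of $I$. Otherwise either $\Delta$, or $(\epsilon-\epsilon_0)\Delta$ with $\epsilon_0$ an end of $I$, would have a single sign and a nonzero integral. Thus $I$ has finite ends $\epsilon_-<\epsilon_+$. Subtracting from a convex function $\psi$ its chord through $\epsilon_\pm$ leaves a function that is nonpositive on $I$ and nonnegative outside. Therefore
\begin{align}
\int\psi\Delta\,d\epsilon\ge0\ \ \text{for convex }\psi,\qquad \int\epsilon^2\Delta\,d\epsilon>0 .
\label{cut}
\end{align}

Given $\sigma_0$ and $x>0$, choose a line $\ell=c(\epsilon+z)$ such that $\sigma_*=\ell_+^x$ has the same $S$ and $\sigma$ as $\sigma_0$. This is possible by Appendix~\ref{family}. The difference $(\sigma_0-\sigma_*)F$ has zero mass and zero first moment. Its second moment is $\sigma[\WF-\Lambda_x(S)]$. Suppose that it does not vanish almost everywhere.

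If $v=\sigma_0^{1/x}$ is convex, then $I=\{\ell>v\}$ is an interval. On it $\sigma_*>\sigma_0$. Outside it $\ell_+\le v$, because $v\ge0$. Hence $\Delta=(\sigma_0-\sigma_*)F$ satisfies Eq.~(\ref{pattern}), the interval $I$ is nonempty and bounded, and $\WF>\Lambda_x(S)$.

If $\sigma_0$ is $x$-concave, then $I=\{v>0,\ v>\ell\}$ is an interval. On it $v>\ell_+$, and outside it $v\le\ell_+$. Now $\Delta=(\sigma_*-\sigma_0)F$ satisfies Eq.~(\ref{pattern}), and $\WF<\Lambda_x(S)$.

If $\sigma_0$ is only known to be nondecreasing, take $\sigma_*$ to be the step with the same $S$ and $\sigma$, of height $c$ and with its edge at $-z$. Then $I=\{\epsilon>-z,\ \sigma_0<c\}$ is an interval, and $\Delta=(\sigma_0-\sigma_*)F$ gives Eq.~(\ref{floor}).

A power law with exponent $x'>x$ is nondecreasing, and it is $x$-convex when $x>0$. This proves the first inequality in Eq.~(\ref{order}).

\subsection{The slope $D$}
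\label{slope}

\noindent\underline{1. Deformations at fixed $\sigma$ and $S$}: Let $\sigma_0$ vanish below an edge, and increase continuously and strictly to infinity above it. Denote its inverse by $\epsilon(\rho)$, for $\rho>0$. Exchanging the order of integration gives
\begin{align}
\sigma=\int_0^\infty d\rho\,f(\epsilon(\rho)),\qquad \sigma S=\int_0^\infty d\rho\,s(\epsilon(\rho)),\qquad s(\epsilon)\equiv\int_\epsilon^\infty dt\,tF(t).
\label{levels}
\end{align}
The function $s$ is positive and even, and decays exponentially. Let an overbar denote the average with the weight $F\,d\rho=F\,d\sigma_0$, so that $h=\overline\epsilon$.

Consider a family of such conductivities, with $\partial_\lambda\epsilon(\rho)=-\eta(\epsilon)$. In the families below, $\epsilon(\rho)$ grows as a power of $\rho$ and $\eta$ grows at most polynomially, so we may differentiate under the integrals. By Eq.~(\ref{levels}), keeping $\sigma$ and $S$ fixed means that
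\begin{align}
\overline\eta=\overline{\epsilon\eta}=0 .
\label{fixed}
\end{align}
Differentiating $\int d\rho\,(\epsilon-h)F=0$, and using $\overline\eta=0$, we obtain
\begin{align}
\partial_\lambda h=\overline{\eta\,(\epsilon-h)\,\tau}.
\label{dh}
\end{align}

We claim that {\it $\partial_\lambda h>0$ if $\eta$ is convex in $\epsilon$ and not identically zero}. The set $I=\{\eta\le0\}$ is an interval, and by Eq.~(\ref{fixed}) the function $\Delta=\eta F\sigma_0'$ satisfies Eq.~(\ref{pattern}). Jensen's inequality gives $\eta(h)\le\overline\eta=0$, so that $\epsilon_-\le h\le\epsilon_+$. Define
\begin{align}
\psi(\epsilon)=\begin{cases}(\epsilon-h)\,\tau(\epsilon_-)&(\epsilon\le h),\\ (\epsilon-h)\,\tau(\epsilon_+)&(\epsilon\ge h).\end{cases}
\end{align}
This function is convex, because $\tau$ is increasing. Hence $\overline{\eta\psi}\ge0$, by Eq.~(\ref{cut}). The remainder $(\epsilon-h)\tau-\psi$ equals $(\epsilon-h)[\tau(\epsilon)-\tau(\epsilon_\pm)]$ on the two sides of $h$. Apart from the points $\epsilon_\pm$ and $h$, it is negative inside $I$ and positive outside. Its product with $\eta$ thus has a positive average. Adding the two contributions proves the claim. Since Eqs.~(\ref{fixed}) and (\ref{dh}) are linear in $\eta$, a concave $\eta$ gives the opposite sign.

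\medskip
\noindent\underline{2. Varying the exponent}: Take $\sigma_0=Cu_+^x$ and $\lambda=x>0$. Adjust $C(x)$ and $z(x)$ to keep $\sigma$ and $S$ fixed. These functions are smooth, since $\partial S/\partial z\ne0$. From $\epsilon=(\rho/C)^{1/x}-z$ we find
\begin{align}
\eta=\frac{u\ln u}{x}+\frac{C'}{xC}\,u+z',
\end{align}
which is strictly convex. Thus $h$ increases strictly with $x$, and $D_x=S-h$ decreases strictly. Continuity at $x=0$ completes the proof of Eq.~(\ref{order}).

\medskip
\noindent\underline{3. General conductivities}: Fix $x>0$. Suppose first that $v=\sigma_0^{1/x}$ is continuous, vanishes below an edge, and consists above it of finitely many linear pieces with positive slopes. Let $\epsilon=\chi(r)$ be the inverse of $v$, where $r=\rho^{1/x}$. The function $\chi$ is concave if $\sigma_0$ is $x$-convex, and convex if $\sigma_0$ is $x$-concave. We connect $\sigma_0$ to a power law by
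\begin{align}
\epsilon_\lambda=\alpha\chi_\lambda(r)-\zeta,\qquad \chi_\lambda(r)=(1-\lambda)r+\lambda\chi(r),\qquad 0\le\lambda\le1 .
\end{align}

We first show that $\alpha(\lambda)>0$ and $\zeta(\lambda)$ can be chosen to keep $\sigma$ and $S$ at their original values. For given $\lambda$ and $\alpha$, the conductivity increases from $0$ to $\infty$ with $\zeta$, with a positive derivative. This fixes $\zeta$. Varying $\alpha$ at fixed $\sigma$ then gives $\partial_\alpha\epsilon=(\epsilon-h)/\alpha$, and so
\begin{align}
\partial_\alpha(\sigma S)=-\frac1\alpha\int d\rho\,(\epsilon-h)^2F<0 .
\end{align}
As $\alpha\to0$, the edge $\epsilon_\lambda(r=0)$ must tend to $+\infty$, since otherwise $\sigma$ would diverge. Hence $S\to\infty$. As $\alpha\to\infty$, the ratio $\zeta/\alpha$ must stay bounded, since otherwise $\sigma$ would tend to $0$ or $\infty$. The function $s(\epsilon_\lambda)$ is then concentrated on a range of $r$ of length ${\cal O}(1/\alpha)$ at bounded $r$, and hence $S\to0$. The required $\alpha$ and $\zeta$ therefore exist and are unique. They are smooth in $\lambda$ by the implicit function theorem.

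At $\lambda=1$ this family is the original conductivity. At $\lambda=0$ it is a power law with exponent $x$. For $\lambda>0$ we use $\chi-r=(\chi_\lambda-r)/\lambda$ and $\chi_\lambda=(\epsilon+\zeta)/\alpha$ to obtain
\begin{align}
\eta(\epsilon)=\frac\alpha\lambda\,r_\lambda(\epsilon)+(\text{an affine function of }\epsilon),
\end{align}
where $r_\lambda(\epsilon)$ is the inverse of $\epsilon_\lambda(r)$. If $\chi$ is concave, this inverse is convex. Then $h$ is nondecreasing in $\lambda$, and $D\le D_x(S)$. If $\chi$ is convex, the inverse is concave, and $D\ge D_x(S)$.

Finally, consider any nondecreasing, nonconstant $v$ of either type. It is the almost-everywhere limit of piecewise linear functions of the same type, with a common polynomial bound. In the convex case, take the positive part of the maximum of finitely many increasing lines below $v$. In the concave case, take the positive part of the minimum of finitely many increasing lines that lie above $v$ on its support. By dominated convergence in the first expression for $h$ in Eq.~(\ref{h}), both $S$ and $D$ converge. This completes the proof of Eqs.~(\ref{convex}) and (\ref{concave}).

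\subsection{Two mobility edges}
\label{windows}

Consider two windows of different widths, with the same profile and the same $S$. Their conductivities are $(v_i)_+^x$, where $v_i=c_i(w_i-|\epsilon-e_i|)$ or $v_i=c_i[w_i^2-(\epsilon-e_i)^2]$. The amplitudes do not affect $S$ or $\WF$, so we choose them to give equal $\sigma$. We label the windows so that $c_1\ge c_2$.

The difference $v_1-v_2$ is then quasiconcave, meaning that its superlevel sets are intervals. For the first profile it is nondecreasing up to $e_1$ and nonincreasing afterwards, and for the second it is concave. Thus $I=\{v_1>0,\ v_1>v_2\}$ is an interval, and $\Delta=[(v_2)_+^x-(v_1)_+^x]F$ satisfies Eq.~(\ref{pattern}). It follows that $\WF_2>\WF_1$. It also follows that on each side of $I$ there is a point with $v_2>\max(v_1,0)$. Beyond these points $v_1<v_2$, by quasiconcavity. Hence $v_1<0$ at both ends of window 2, so $w_1<w_2$. This proves Eq.~(\ref{narrow}).

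To include the phonons, note that $|F'/F|\le1$. The function $F$ therefore varies by at most a factor $e^{2w}$ across the window, which contains the point $\epsilon=S$. Consequently $\sigma T/\kph$ lies within a factor $e^{2w}$ of $Bw^nF(S)$. The normalized weight lies within the same factor of the normalized profile. Since $\WF=\min_t\langle(\epsilon-t)^2\rangle$, it lies within this factor of $mw^2$. With $\omega=wB^{1/(n+2)}$, Eq.~(\ref{defs}) gives, for all $\mu$,
\begin{align}
e^{-2w}\Phi\le B^{-2/(n+2)}ZT\le e^{2w}\Phi,\qquad \Phi(S,\omega)=\frac{S^2}{m\omega^2+1/[F(S)\omega^n]} .
\label{sandwich}
\end{align}
At any $w$, every value of $S$ can be reached by varying $\mu$, because $S$ is continuous and stays within $w$ of the center of the window.

At fixed $S$, the function $\Phi$ is maximal at $\omega^{n+2}=n/[2mF(S)]$. There the two terms in its denominator have the ratio $n/2$, and
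\begin{align}
\Phi=\frac{nS^2}{(n+2)m}\left[\frac{2mF(S)}{n}\right]^{2/(n+2)}.
\end{align}
The only maximum of this expression with $S>0$ is given by Eq.~(\ref{Sstar}). Moreover, $\Phi$ tends to zero at the boundary of the quadrant $S,\omega>0$ and at infinity.

Since $w\le w_{\max}$, Eq.~(\ref{sandwich}) shows that $\Phi$ stays bounded away from zero at the maxima of $ZT$ as $B\to\infty$. These maxima therefore lie in a fixed compact set of $(|S|,\omega)$. Hence $w\to0$, the two bounds in Eq.~(\ref{sandwich}) merge, and $(|S|,\omega)$ converges to the unique maximum of $\Phi$. This proves Eq.~(\ref{opt}).

\begin{thebibliography}{99}
\bibitem{review} G. Benenti, G. Casati, K. Saito, and R. S. Whitney, Phys. Rep. {\bf 694}, 1 (2017).
\bibitem{chester} G. V. Chester and A. Thellung, Proc. Phys. Soc. {\bf 77}, 1005 (1961).
\bibitem{mahan} G. D. Mahan and J. O. Sofo, Proc. Natl. Acad. Sci. U.S.A. {\bf 93}, 7436 (1996).
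\bibitem{slevin} K. Slevin and T. Ohtsuki, New J. Phys. {\bf 16}, 015012 (2014).
\bibitem{sivan} U. Sivan and Y. Imry, Phys. Rev. B {\bf 33}, 551 (1986).
\bibitem{enderby} J. E. Enderby and A. C. Barnes, Phys. Rev. B {\bf 49}, 5062 (1994).
\bibitem{villa} C. Villagonzalo, R. A. R\"omer, and M. Schreiber, Eur. Phys. J. B {\bf 12}, 179 (1999).
\bibitem{imry} Y. Imry and A. Amir, arXiv:1004.0966.
\bibitem{benenti} G. Benenti, H. Ouerdane, and C. Goupil, arXiv:1602.06590.
\bibitem{khom} I. Khomchenko, H. Ouerdane, and G. Benenti, arXiv:2307.00921.
\bibitem{yaeh} K. Yamamoto, A. Aharony, O. Entin-Wohlman, and N. Hatano, Phys. Rev. B {\bf 96}, 155201 (2017); arXiv:1707.08286.
\bibitem{kang} S. D. Kang and G. J. Snyder, Nat. Mater. {\bf 16}, 252 (2017).
\bibitem{kang2} S. D. Kang, M. Dylla, and G. J. Snyder, Phys. Rev. B {\bf 97}, 235201 (2018).
\bibitem{kim} H.-S. Kim, Z. M. Gibbs, Y. Tang, H. Wang, and G. J. Snyder, APL Mater. {\bf 3}, 041506 (2015).
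\bibitem{sato} N. Sato and T. Mori, arXiv:2611.08881.
\bibitem{whitney} R. S. Whitney, Phys. Rev. Lett. {\bf 112}, 130601 (2014).
\bibitem{maassen} J. Maassen, arXiv:2209.04666.
\bibitem{karlin} S. Karlin and A. Novikoff, Pacific J. Math. {\bf 13}, 1251 (1963).
\bibitem{zwet} W. R. van Zwet, {\it Convex Transformations of Random Variables} (Mathematisch Centrum, Amsterdam, 1964).
\bibitem{jonker} G. H. Jonker, Philips Res. Rep. {\bf 23}, 131 (1968).
\bibitem{aalr} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
\bibitem{croy} A. Croy and R. A. R\"omer, arXiv:cond-mat/0509405.
\bibitem{shapiro} B. Shapiro, Phys. Rev. B {\bf 34}, 4394 (1986).
\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{zhou} J. Zhou, R. Yang, G. Chen, and M. S. Dresselhaus, Phys. Rev. Lett. {\bf 107}, 226601 (2011).
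\bibitem{jeong} C. Jeong, R. Kim, and M. S. Lundstrom, J. Appl. Phys. {\bf 111}, 113707 (2012).
\bibitem{resonant} {\it Resonant scattering induced thermopower in one-dimensional disordered systems}, arXiv:1503.03784.
\end{thebibliography}

\end{document}
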